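\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\eps\varepsilon
\let\de\delta
\let\la\lambda
\let\om\omega
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cs}{{\mathbf c}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Sharp bounds for the Boltzmann equation]{Sharp Pointwise and $L^p$--$L^q$ Bounds for the Linearized Boltzmann Equation on Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the solution operator of the linearized Boltzmann equation on a torus of side $1/\eps$, uniformly in time and in the Knudsen number $\eps$. We treat all cutoff hard potentials, and the data need be neither smooth nor localized. The kinetic and remainder parts of the solution decay exponentially. For the fluid part we prove $L^p$--$L^q$ upper and lower bounds, $1\le p\le q\le\infty$, which agree up to a constant. The lower bound holds at all times outside $(\eps^{-6/5},\eps^{-2})$ and at most times inside this interval, where exceptional times do occur. In particular, the largest factor by which the sup norm of a perturbation can grow is of order $\eps^{-3/5}$. To estimate sound waves which have crossed the torus many times, we prove a decoupling inequality for the cone without the usual small loss.
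\end{abstract}

\maketitle

\section{Introduction}

Consider a gas with Knudsen number $\eps\in(0,1]$ in the unit periodic box. If length and time are measured in units of $\eps$, its density solves
\[
\pa_tF+\xi\cdot\nabla_xF=Q(F,F)\,,\qquad x\in\T^3_{1/\eps}=\R^3/\eps^{-1}\Z^3\,,\quad \xi\in\R^3\,,
\]
where
\[
Q(F,F)=\int_{\R^3\times\mathbb S^2}\big[F(\xi')F(\xi_*')-F(\xi)F(\xi_*)\big]|\xi-\xi_*|^\gamma b(\vartheta)\,d\xi_*d\Omega\,.
\]
Here $\xi'=\xi-[(\xi-\xi_*)\cdot\Omega]\Omega$, $\xi_*'=\xi+\xi_*-\xi'$, and $\vartheta$ is the angle between $\xi-\xi_*$ and $\Omega$. We assume throughout that $0\le\gamma\le1$ and $0<b(\vartheta)\le C|\cos\vartheta|$ almost everywhere. This covers hard spheres, and hard potentials and Maxwell molecules with Grad's cutoff.

Let $w=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=w+w^{1/2}f$. The terms of first order in $f$ give
\begin{equation}\label{lin}
\pa_tf+\xi\cdot\nabla_xf=Lf\,,\qquad f|_{t=0}=I\,,
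\end{equation}
and we write $f=\G^t_\eps I$. The data may be complex valued. They are subject to the zero mean conditions
\begin{equation}\label{mean}
\int_{\T^3_{1/\eps}}\int_{\R^3}\{1,\xi,|\xi|^2\}\,w^{1/2}I\,d\xi dx=0\,.
\end{equation}

We first fix the notation. Let $\br\xi=(1+|\xi|^2)^{1/2}$, and let $L^\rho_\beta$ be the space of functions of $\xi$ with norm $\|\br\xi^\beta g\|_{L^\rho}$. Fix any $1\le\rho\le\infty$ and $\beta\in\R$, and put
\[
\|f\|_{X^p}=\big\|\,\|f(\cdot,\xi)\|_{L^p(\T^3_{1/\eps})}\big\|_{L^\rho_\beta}\,.
\]
The Lebesgue measure on the torus is not normalized. For $p=\rho=\infty$ this is the pointwise norm $\sup\br\xi^\beta|f(x,\xi)|$. The norm of an operator from $X^p$ to $X^q$, restricted to data satisfying \eqref{mean}, is denoted by $\|\cdot\|_{p\to q}$. The positive constants $c,C$, and those implied by $\lesssim$ and $\approx$, never depend on $t$, $\eps$ or $I$.

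\begin{proposition}[\cite{Grad,UY}]\label{grad}
The operator $L$ is self-adjoint and nonpositive on $L^2_\xi$, and its kernel is spanned by $\{1,\xi,|\xi|^2\}w^{1/2}$. Moreover $L=-\nu(\xi)+K$, where $0<\nu_0\le\nu(\xi)\le C\br\xi$, and $K$ has a real symmetric kernel $W$ such that, for each $k\in\R$,
\[
\int|W(\xi,\xi_*)|\br{\xi_*}^kd\xi_*\le C_k\br\xi^{k-1}\,,\qquad
\int|W(\xi,\xi_*)|^2\br{\xi_*}^kd\xi_*\le C_k\br\xi^{k}\,.
\]
\end{proposition}

It follows that $K$ is bounded on $X^p$, and that for all $1\le r\le\infty$ and $k\in\R$
\begin{equation}\label{gain}
K:L^r_k\to L^r_{k+1}\,,\qquad K:L^1_k\to L^2_k\,,\qquad K:L^2_k\to L^\infty_k\,.
\end{equation}
Let $\PP$ be the orthogonal projection onto $\ker L$, let $\cs=\sqrt{5/3}$ be the speed of sound, and let $B(\eta)=-i\xi\cdot\eta+L$.

\begin{proposition}[\cite{EP,Ukai,UY}]\label{spec}
There are $\la_0\in(0,1)$ and $b_0\in(0,\nu_0)$ for which the following statements hold in $L^2_\xi$.

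\noindent{\rm(i)} For $|\eta|\le2\la_0$, the spectrum of $B(\eta)$ in $\{{\rm Re}\,z>-b_0\}$ consists of five eigenvalues $\sigma_k(|\eta|)$, counted with multiplicity. The functions $\sigma_k$ are smooth, and
\[
\sigma_k(r)=ic_kr-d_kr^2+O(r^3)\,,\qquad d_k>0\,,\qquad (c_0,\dots,c_4)=(\cs,-\cs,0,0,0)\,.
\]
{\rm(ii)} If $\Pi(\eta)$ is the total projection associated with these eigenvalues, then
\[
\|e^{tB(\eta)}\Pi(\eta)\|\le C\max_ke^{t\,{\rm Re}\,\sigma_k(|\eta|)}\,,\qquad
\|e^{tB(\eta)}(1-\Pi(\eta))\|\le Ce^{-b_0t}\,.
\]
{\rm(iii)} For every $\la>0$ we have $\|e^{tB(\eta)}\|\le C_\la e^{-c_\la t}$ for $|\eta|\ge\la$.
\end{proposition}

We are free to decrease $\la_0$. We take it dyadic, that is, a power of $2$, and so small that $|\sigma_k(r)|\le b_0/4$ and ${\rm Re}\,\sigma_k'(r)\le-cr$ for $r\le2\la_0$. For $2\pi\eps<\la_0$, define
\[
\kappa_\eps=-\max_k{\rm Re}\,\sigma_k(2\pi\eps)=4\pi^2\eps^2\min_kd_k+O(\eps^3)\,,
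\]
\[
t_\eps=\min\{1+t,\eps^{-2}\}\,,\qquad A_\eps(t)=\min\big\{t_\eps^{1/2},\,(\eps^2t_\eps)^{-3/4}\big\}\,.
\]
For $1\le p\le q\le\infty$, our rate is
\[
\Phi_\eps(t)=t_\eps^{-\frac32(\frac1p-\frac1q)}A_\eps(t)^a\,e^{-\kappa_\eps t}\,,\qquad
a=\max\Big\{0,\ 1-\frac2p,\ \frac2q-1\Big\}\,.
\]

\begin{theorem}\label{main}
Let $1\le p\le q\le\infty$ and $s\in\mathbb N$. For $0<\eps\le1$ and every $I\in X^p$ satisfying \eqref{mean}, the solution of \eqref{lin} is the sum of a fluid, a kinetic and a remainder part,
\[
f=\G^t_{\eps,F}I+\G^t_{\eps,K}I+\G^t_{\eps,R}I\,,
\]
with the following properties.

\smallskip\noindent{\rm(i)} The kinetic and remainder parts satisfy
\[
\|\G^t_{\eps,K}\|_{p\to p}+\sum_{|\alpha|\le s}\|\pa_x^\alpha\G^t_{\eps,R}\|_{p\to q}\le Ce^{-ct}\,.
\]
{\rm(ii)} The fluid part vanishes if $2\pi\eps\ge\la_0$. Otherwise, for all $\alpha$ and all $t\ge0$,
\[
\|\pa_x^\alpha\G^t_{\eps,F}\|_{p\to q}\le C_\alpha\,t_\eps^{-|\alpha|/2}\,\Phi_\eps(t)\,.
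\]
{\rm(iii)} There is $\eps_0>0$ such that, for $\eps\le\eps_0$, the reverse inequality
\begin{equation}\label{lower}
\|\G^t_{\eps,F}\|_{p\to q}\ge c\,\Phi_\eps(t)
\end{equation}
holds for all $t\notin(\eps^{-6/5},\eps^{-2})$, and for all $t\ge0$ if $a=0$. Moreover, for each $\mu>0$ there is $c=c_\mu$ such that, for every $T>0$, \eqref{lower} holds for all $t\in[T,2T]$ outside a set of measure at most $\mu T$.

\smallskip\noindent{\rm(iv)} If $a>0$, the exceptional set cannot be removed: the infimum of $\|\G^t_{\eps,F}\|_{p\to q}/\Phi_\eps(t)$ over $\eps\le\eps_0$ and $t\ge0$ is zero.
\end{theorem}

The maximum of $A_\eps$ is $\eps^{-3/5}$, and $A_\eps(\eps^{-6/5})\approx\eps^{-3/5}$. Since $\G^0_\eps$ is the identity, parts (i)--(iii) give the following.

\begin{corollary}\label{cor}
For $1\le p\le\infty$ and $0<\eps\le1$,
\[
\sup_{t\ge0}\|\G^t_\eps\|_{p\to p}\approx\eps^{-\frac35|1-\frac2p|}\,.
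\]
In particular, the best constant $C(\eps)$ in
$\sup_{t,x,\xi}\br\xi^\beta|f|\le C(\eps)\sup_{x,\xi}\br\xi^\beta|I|$
is of order $\eps^{-3/5}$.
\end{corollary}

The exponents have a simple meaning. At time $t$, the sound reaching a given point comes from a shell of radius $\cs t$ and thickness $t^{1/2}$. Data arranged on this shell focus and gain a factor $t^{1/2}$. On the torus the gain keeps increasing after the shell starts to wind around the box. It stops when the volume $t^{5/2}$ of the shell reaches the volume $\eps^{-3}$ of the box, after about $\eps^{-1/5}$ crossings. From then on the gain is the square root of the number $(\eps^2t)^{-3/2}$ of Fourier modes which are not yet damped.

Theorem \ref{main} improves the main theorem of Wu \cite{Wu1}, where the decomposition into three parts on the torus was obtained. That theorem concerns hard spheres and bounded, compactly supported data with $\beta>3/2$. It bounds the fluid part by $C(1+t)^{-3/2}e^{-c\eps^2t}$, with a constant depending on the size of the support, and it controls the remainder in $H^2_xL^2_\xi$. These estimates follow from (i) and from the case $(p,q)=(1,\infty)$ of (ii). In this case we identify the exponential rate and prove a matching lower bound at all times. The case $p=q=\infty$ gives the sharp result when the support condition is dropped. In addition, the remainder has any prescribed number of derivatives, in the same velocity norm as the data.

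Exponential decay on a fixed torus is due to Ukai \cite{Ukai}. Bounds which are uniform in $\eps$ are known in $L^2$ based Sobolev spaces, see Briant \cite{Br}. Corollary \ref{cor} shows that $p=2$ is the only exponent with such a bound in $X^p$. In the whole space, the description of the Green function by fluid and kinetic waves is due to Liu--Yu \cite{LY1,LY2}. It was extended to other potentials, with additional velocity weights on the data, in \cite{LLY,LWW1}. Nonlinear results can be found in \cite{Wu2} for the torus and in \cite{LWW2,LWW3} for the whole space. The growth $t^{1/2}$ in $\R^3$ was found by Hoff--Zumbrun \cite{HZ} for the compressible Navier--Stokes equations. For that system, the factorization of long waves into a wave propagator and a parabolic multiplier, which we also use, appears in \cite{GSY}.

Our upper bounds combine these ideas with Plancherel's theorem. The main work is in the lower bounds, because the periodic copies of the whole space Green function overlap and cancel. We cut the sound shell into caps which are so small that each of them barely meets its own copies. We then add the caps by a decoupling inequality. Inequalities of this type were introduced by Wolff \cite{Wolff}, and the theorem of Bourgain--Demeter \cite{BD} would give the last assertion of (iii) up to an arbitrarily small power of $A_\eps$. To remove this loss, we prove an $\ell^p$ decoupling inequality with a bounded constant at the subcritical exponent $7/2$.

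In section \ref{se2} we define the fluid part and factor out its oscillation. Section \ref{se3} treats the scalar wave propagator on the torus. Parts (ii)--(iv) of Theorem \ref{main} are proved in section \ref{se4}, and part (i) in section \ref{se5}. The appendix contains the proof of the decoupling lemma.

\section{Long Wave Short Wave Decomposition}\label{se2}

The operator $\G^t_\eps$ acts on the Fourier mode $\eta\in2\pi\eps\Z^3$ by $G(t,\eta)=e^{tB(\eta)}$. Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|\eta|\le1/2$ and to $0$ for $|\eta|\ge1$. With $D=-i\nabla$ and $\la$ dyadic, put
\[
P_{\le\la}=\chi(D/\la)\,,\qquad P_\la=P_{\le\la}-P_{\le\la/2}\,.
\]
The fluid part $\G^t_{\eps,F}$ is the Fourier multiplier with symbol
\[
G_F=\chi_0\,G\Pi\,,\qquad \chi_0(\eta)=\chi(\eta/\la_0)\,.
\]
By Proposition \ref{spec}, the short waves and the non-fluid long waves satisfy
\begin{equation}\label{short}
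\|G(t,\eta)-G_F(t,\eta)\|_{L^2_\xi\to L^2_\xi}\le Ce^{-ct}\,,\qquad\eta\in\R^3\,.
\end{equation}

Fix $l=|\beta|+4$. Let $\KK$ be the space of bounded operators from $L^1_{-l}$ to $L^\infty_l$. These are the integral operators whose kernel is $O(\br\xi^{-l}\br{\xi_*}^{-l})$.

\begin{lemma}\label{mult}
Let $\la\ge\eps$. Suppose that $m(\eta)$ is supported in $|\eta|\le2\la$ and that $\|\pa^\alpha_\eta m\|_\KK\le\la^{-|\alpha|}$ for $|\alpha|\le4$. Then $m(D)$ maps $X^p$ to $X^q$ with norm at most $C\la^{3(1/p-1/q)}$.
\end{lemma}

\begin{proof}
Integration by parts bounds the kernel on $\R^3$ by $C\la^3\br{\la x}^{-4}\br\xi^{-l}\br{\xi_*}^{-l}$. The periodization of $\la^3\br{\la x}^{-4}$ has $L^1$ norm $O(1)$ and, as $\la\ge\eps$, sup norm $O(\la^3)$. Apply Young's inequality in $x$, and then the Minkowski and H\"older inequalities in $\xi_*$.
\end{proof}

When $\gamma<1$, the operator $\xi\cdot\eta$ is not relatively bounded with respect to $L$. The gain of weight in \eqref{gain} makes up for this.

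\begin{lemma}[Long waves]\label{long}
For $|\eta|\le2\la_0$, $t\ge0$ and every $\alpha$,
\begin{equation}\label{poly}
\|\pa_\eta^\alpha(G\Pi)\|_\KK\lesssim(1+t)^{|\alpha|}\,.
\end{equation}
For $\eta\ne0$ there is a splitting $\Pi=\Pi_{-1}+\Pi_0+\Pi_1$ into projections commuting with $B(\eta)$, such that the symbols $m_j(t,\eta)=e^{-ij\cs|\eta|t}e^{tB(\eta)}\Pi_j(\eta)$ satisfy
\begin{equation}\label{symb}
\|\pa_\eta^\alpha m_j(t,\eta)\|_\KK\lesssim|\eta|^{-|\alpha|}e^{-c|\eta|^2t}\,,\qquad
\|\pa_\eta^\alpha m_j(-t,\eta)\|_\KK\lesssim|\eta|^{-|\alpha|}e^{C|\eta|^2t}\,.
\end{equation}
The functions $e_j(\eta)=\int w^{1/2}\,\Pi_j(\eta)w^{1/2}d\xi$ are bounded away from zero.
\end{lemma}

\begin{proof}
Let $V=(z+\nu+i\xi\cdot\eta)^{-1}$ and $\mathcal R=(z-B(\eta))^{-1}$. On the circle $|z|=b_0/2$, the resolvent $\mathcal R$ is uniformly bounded on $L^2_\xi$. Iterating
\[
\mathcal R=V+VK\mathcal R=V+\mathcal RKV
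\]
and using \eqref{gain}, we see that it is bounded on every $L^2_k$. Since $V$ is holomorphic inside the circle, the same identities give, for every $n$,
\[
\Pi=\frac1{2\pi i}\oint(VK)^n\mathcal R(KV)^ndz\,,\qquad
B\Pi=\frac1{2\pi i}\oint z\,(VK)^n\mathcal R(KV)^ndz\,.
\]
We have $\nabla_\eta V=-iV\xi V$ and $\nabla_\eta\mathcal R=-i\mathcal R\xi\mathcal R$. Thus each derivative costs one power of $\br\xi$, and the difference quotients converge in norm at the cost of one more. Taking $n$ large and using \eqref{gain}, we conclude that $\Pi$ and $B\Pi$ are smooth functions of $\eta$ with values in $\KK$. The semigroup $e^{tB\Pi}=G\Pi+1-\Pi$ is uniformly bounded on $L^2_\xi$. Differentiating $G\Pi=\Pi e^{tB\Pi}\Pi$ by Duhamel's formula proves \eqref{poly}.

Write $\eta=r\om$ with $|\om|=1$. Since $\Pi(0)=\PP$ and
\[
B\Pi=(\Pi-\PP)L(\Pi-\PP)-ir\,\Pi(\xi\cdot\om)\Pi\,,
\]
the operator $r^{-1}B\Pi$ is smooth in $(r,\om)$ up to $r=0$. There it equals $-i\PP(\xi\cdot\om)\PP$. The nonzero eigenvalues of this skew-adjoint operator are $\pm i\cs$. They are simple, with eigenvectors $(|\xi|^2/3\mp\cs\,\xi\cdot\om)w^{1/2}$. Let $\Pi_{\pm1}$ be the Riesz projections of $r^{-1}B\Pi$ around $\pm i\cs$, and let $\Pi_0=\Pi-\Pi_1-\Pi_{-1}$. For small $\la_0$, the projections $\Pi_j=\Pi\Pi_j\Pi$ are smooth in $(r,\om)$ with values in $\KK$. At $r=0$ we find $e_{\pm1}=3/10$ and $e_0=2/5$, which gives the last assertion.

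Finally, put
\[
B_j=(B-ij\cs r)\Pi_j-r^2(1-\Pi_j)\,.
\]
This is $r^2$ times a smooth function of $(r,\om)$, so $\|\pa_\eta^\alpha B_j\|\lesssim r^{2-|\alpha|}$ on $L^2_\xi$. Also $\|e^{tB_j}\|\le Ce^{-cr^2t}$ by Proposition \ref{spec}, and $\|e^{-tB_j}\|\le e^{Cr^2t}$. As $m_j=\Pi_je^{tB_j}\Pi_j$, Duhamel's formula gives \eqref{symb}.
\end{proof}

\section{Sound Waves on Torus}\label{se3}

In this section the frequency is scaled to be of order one, and the torus is $\T^3_N=\R^3/N\Z^3$ with $N\ge1$. No constant depends on $N$. For $\varphi\in C_c^\infty(\R^3\setminus\{0\})$, the kernels of $e^{it|D|}\varphi(D)$ on $\R^3$ and on $\T^3_N$ are
\begin{align*}
u(t,x)&=(2\pi)^{-3}\int e^{i(x\cdot\eta+t|\eta|)}\varphi(\eta)\,d\eta\,,\\
U(t,x)&=\sum_{z\in N\Z^3}u(t,x+z)=N^{-3}\sum_{\eta\in\frac{2\pi}N\Z^3}e^{i(x\cdot\eta+t|\eta|)}\varphi(\eta)\,.
\end{align*}

We recall the angular decomposition of Seeger--Sogge--Stein \cite{SSS}. Let $T\ge1$ and $|t|\le2T$. Take a maximal $T^{-1/2}$-separated set of directions $\om$, and a smooth angular partition of unity at this scale. This splits $u$ into $O(T)$ terms $u_\om$, whose symbols have supports of volume $O(T^{-1})$. For such a symbol, and for $e^{it(|\eta|-\om\cdot\eta)}$ on its support, a derivative in the direction $\om$ costs $O(1)$ and any other derivative costs $O(T^{1/2})$. Integration by parts gives
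\begin{equation}\label{packet}
|u_\om(t,x)|\lesssim T^{-1}\Delta_\om^{-20}\,,\qquad
\Delta_\om=1+|y\cdot\om|+T^{-1/2}|y|\,,\quad y=x+t\om\,.
\end{equation}

\begin{lemma}\label{wup}
The operator $e^{it|D|}\varphi(D)$ maps $L^p(\T^3_N)$ to $L^q(\T^3_N)$ with norm at most $C\min\{1+|t|,N^{3/2}\}^a$.
\end{lemma}

\begin{proof}
By \eqref{packet}, each $u_\om$ has $L^1$ norm $O(1)$. Hence $\|U\|_{L^1}\lesssim1+|t|$. By Plancherel's theorem, $\|U\|_{L^1}\le N^{3/2}\|U\|_{L^2}\lesssim N^{3/2}$. Interpolation with the $L^2$ bound proves the case $p=q$. In general, apply this case to the exponent in $[p,q]$ which is nearest to $2$, and use Bernstein's inequality.
\end{proof}

For the lower bound we use null coordinates. If $(\eta,\sigma)$ is dual to $(x,t)$, let
\[
\zeta=(\zeta_0,\zeta',\zeta_3)=\tfrac12\big(\sigma+\eta_3,\ (\eta_1,\eta_2),\ \sigma-\eta_3\big)\,.
\]
On the cone $\sigma=|\eta|$ we have $\zeta=m(1,v,|v|^2)$, where
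\[
m=\frac{|\eta|+\eta_3}2\,,\qquad v=\frac{(\eta_1,\eta_2)}{|\eta|+\eta_3}\,.
\]
For the rest of this section, fix $\varphi\ge0$, $\varphi\not\equiv0$, supported where $1<m<3/2$ and $v\in(0,2/5)^2$. On its support $\eta_3\ge1/2$ and $|\eta|\le2$. There is $N_0$ such that
\begin{equation}\label{mass}
\|U(t)\|_{L^2}\approx1\,,\qquad U(0,0)\approx1\qquad\hbox{for }N\ge N_0\,.
\end{equation}

\begin{proposition}\label{wlow}
There is $c_0>0$ such that, for $N\ge N_0$ and $0\le t\le c_0N^{3/2}$,
\begin{equation}\label{wl}
\|e^{it|D|}\varphi(D)\|_{L^p(\T^3_N)\to L^q(\T^3_N)}\ge c\min\{1+t,N^{3/2}\}^a\,,
\end{equation}
provided that $a>0$ or $t=0$. If $a>0$, then for each $\mu>0$ there are $N_\mu$ and $c=c_\mu$ such that, for $N\ge N_\mu$ and every $T>0$, \eqref{wl} holds for all $t\in[T,2T]$ outside a set of measure at most $\mu T$.
\end{proposition}

The proof needs three lemmas. For dyadic $\de\le1$, divide $[0,1]^2$ into $\de^{-2}$ squares $\theta$ of side $\de$. We write $k\theta$ for the concentric square of side $k\de$. Take a smooth partition of unity $\chi_\theta$ on $[0,1]^2$ adapted to the squares $2\theta$. Let $u_\theta$ and $U_\theta$ be the kernels associated with $\varphi_\theta(\eta)=\varphi(\eta)\chi_\theta(v(\eta))$, so that $U=\sum_\theta U_\theta$.

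The first lemma says that a cap of volume $(T\de)^2\ll N^3$ typically has little overlap with its translates.

\begin{lemma}\label{caps}
There is $C_1$ such that, for $T\ge1$, $T^{-1/2}\le\de\le1$ and $t\in[T,2T]$,
\[
\sum_\theta\int_{\{|U_\theta|>C_1/T\}}|U_\theta(t,x)|^2dx\lesssim\frac{(T\de)^2}{N^3}\,.
\]
\end{lemma}

\begin{proof}
Let $\om_\theta$ be the direction corresponding to the center of $\theta$. As $\de\ge T^{-1/2}$, the function $u_\theta$ is a sum of terms which satisfy \eqref{packet} and have $|\om-\om_\theta|\lesssim\de$. For these terms $|x+t\om_\theta|\lesssim T\de\,\Delta_\om$. The identity $|x|^2-t^2=|y|^2-2t\,y\cdot\om$ gives $\big||x|-t\big|\lesssim\Delta_\om^2$. Moreover $\sum_\om\Delta_\om^{-4}\lesssim1$, because the points $t\om$ are $T^{1/2}$-separated. Therefore
\begin{equation}\label{cap}
|u_\theta(t,x)|\lesssim Y(|x|)\Big\langle\frac{x+t\om_\theta}{T\de}\Big\rangle^{-8}\,,\qquad Y(r)=T^{-1}\br{t-r}^{-4}\,.
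\end{equation}
Choose $C_1$ so that $|u_\theta|\le C_1/(2T)$, and put $a_z=|u_\theta(t,x+z)|$. Where $|U_\theta|>C_1/T$ we have $\sum a_z^2\le\frac12(\sum a_z)^2$, and hence $|U_\theta|^2\le2\sum_{z\ne z'}a_za_{z'}$. The quantity to be estimated is thus at most
\[
2\sum_{z\ne0}\int_{\R^3}\sum_\theta|u_\theta(t,x)u_\theta(t,x+z)|\,dx
\lesssim\sum_{z\ne0}\Big\langle\frac z{T\de}\Big\rangle^{-4}\int_{\R^3}Y(|x|)Y(|x+z|)\,dx\,.
\]
Here we used \eqref{cap} and the fact that the points $t\om_\theta$ are $cT\de$-separated. In the bipolar coordinates $r=|x|$, $r'=|x+z|$, the volume element is $2\pi rr'|z|^{-1}drdr'$. Since $\int_0^\infty Y(r)r\,dr\lesssim1$, the last integral is $O(|z|^{-1})$. Finally,
\[
\sum_{z\in N\Z^3\setminus\{0\}}|z|^{-1}\Big\langle\frac z{T\de}\Big\rangle^{-4}\lesssim\frac{(T\de)^2}{N^3}\,.\qedhere
\]
\end{proof}

For longer times we count frequencies instead.

\begin{lemma}\label{count}
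Let $n_\theta$ be the number of points of $\frac{2\pi}N\Z^3$ in the support of $\varphi_\theta$. Then $\sum_\theta n_\theta^2\lesssim N^3+\de^2N^6$.
\end{lemma}

\begin{proof}
The supports have bounded overlap. So it suffices to count the pairs $k,k'\in\Z^3$ with $|k|,|k'|\lesssim N$, $k_3,k_3'\approx N$, and
\[
|k_ik_3'-k_i'k_3|\lesssim\de N^2\,,\qquad i=1,2\,.
\]
Fix $k_3,k_3'$, with greatest common divisor $d$. The form $k_ik_3'-k_i'k_3$ has $O(1+\de N^2/d)$ admissible values, and takes each of them $O(d)$ times. This leaves $O(d^2+\de^2N^4)$ choices for the other four coordinates. There are $O(N^2/d^2)$ pairs $(k_3,k_3')$ for each $d\lesssim N$, and summation over $d$ gives the result.
\end{proof}

The third lemma is proved in the appendix. Define
\[
\Gamma_\theta=\big\{m(1,v,|v|^2+e):\ 1/2\le m\le2,\ v\in3\theta,\ |e|\le\de^2\big\}\,.
\]

\begin{lemma}[Decoupling lemma]\label{dec}
There is a constant $C$, independent of $\de$, such that
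\[
\Big\|\sum_\theta f_\theta\Big\|_{L^{7/2}(\R^4)}^{7/2}\le C\de^{-3/2}\sum_\theta\|f_\theta\|_{L^{7/2}(\R^4)}^{7/2}
\]
whenever each $f_\theta$ has Fourier support in $\Gamma_\theta$.
\end{lemma}

The same inequality holds on $\R\times\T^3_N$ if the Fourier supports are compact subsets of the interiors of the $\Gamma_\theta$. To see this, multiply by $\psi(x/M)$, where $\hat\psi\in C_c^\infty$, and let $M\to\infty$.

We also need the Lorentz rescaling of a square $\tau=v_\tau+[0,r]^2$. It is the linear map
\begin{equation}\label{lor}
\Lambda_\tau\zeta=\Big(\zeta_0,\ \frac{\zeta'-\zeta_0v_\tau}r,\ \frac{\ell_{v_\tau}(\zeta)}{r^2}\Big)\,,\qquad
\ell_v(\zeta)=\zeta_3-2v\cdot\zeta'+|v|^2\zeta_0\,.
\end{equation}
It changes the parameters $(m,v,e)$ into $(m,(v-v_\tau)/r,e/r^2)$.

\begin{proof}[Proof of Proposition \ref{wlow}]
By Bernstein's inequality, the norm in \eqref{wl} is at least $c\|U(t)\|_{L^\infty}$. So the case $t=0$ follows from \eqref{mass}. Let $a>0$. By duality we may assume that $2<p\le q$. By Bernstein's inequality again, the norm is at least $c\|U(t)\|_{L^{p'}}$.

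It is enough to find a splitting
\begin{equation}\label{split}
U(t)=U'+U''\,,\qquad\|U'\|_{L^\infty}\lesssim\frac1{\min\{1+t,N^{3/2}\}}\,,\qquad\|U''\|_{L^2}\le\tfrac12\|U(t)\|_{L^2}\,.
\end{equation}
Indeed, \eqref{mass} then gives
\[
1\lesssim\Big|\int U\overline{U'}\,dx\Big|\le\|U\|_{L^{p'}}\|U'\|_{L^2}^{2/p}\|U'\|_{L^\infty}^{1-2/p}\lesssim\|U\|_{L^{p'}}\|U'\|_{L^\infty}^a\,.
\]
For $t\le1$ take $U'=U$. For $1\le t\le c_0N^{3/2}$ with $c_0$ small, \eqref{split} follows from Lemma \ref{caps} with $\de=1$ and $T=t$. It remains to prove the last assertion for $2T>c_0N^{3/2}$. We may assume that $\mu$ is small and that $N\ge\max\{N_0,1/\mu\}$.

\smallskip\noindent\emph{Step 1. Choice of the caps.} We claim that there are a dyadic $\de\le1$ and a height $H\le C_\mu\de N^{-3/2}$ such that
\begin{equation}\label{choice}
T\de^2\ge\frac1\mu\,,\qquad\sum_\theta\int_{\{|U_\theta|>H\}}|U_\theta(t,x)|^2dx\le C\mu\quad\hbox{for }t\in[T,2T]\,,
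\end{equation}
with $C$ independent of $\mu$.

If $T\le\mu^2N^3$, let $\de$ be the smallest dyadic number not less than $\mu^{1/2}N^{3/2}/T$, and let $H=C_1/T$. Then \eqref{choice} follows from Lemma \ref{caps}.

If $T>\mu^2N^3$, let $\de$ be the smallest dyadic number not less than $(\mu N)^{-3/2}$. Both $\|U_\theta\|_{L^\infty}$ and $\|U_\theta\|_{L^2}^2$ are $O(N^{-3}n_\theta)$. With $H=C\mu^{-4}N^{-3}$, only the squares with $n_\theta>\mu^{-4}$ contribute to \eqref{choice}. By Lemma \ref{count}, their contribution is at most $CN^{-3}\mu^4\sum n_\theta^2\le C\mu$.

\smallskip\noindent\emph{Step 2. Summation of the caps.} Put $F_\theta=\mathbf 1_{[T,2T]}(t)U_\theta$. Write $F_\theta=F_\theta'+F_\theta''$, where $F_\theta'$ is the restriction of $F_\theta$ to $\{|F_\theta|\le H\}$.

Composing a fixed bump function with $\Lambda_\theta$, we obtain multipliers $\mathcal P_\theta$ which are supported in the interior of $\Gamma_\theta$, and are equal to $1$ within distance $c\de^2$ of $\{(\eta,|\eta|):\eta\in{\rm supp}\,\varphi_\theta\}$. Their kernels have uniformly bounded $L^1$ norms. We have $\mathbf 1_{[T,2T]}U=g_1+g_2$, where
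\[
g_1=\sum_\theta\mathcal P_\theta F_\theta'\,,\qquad
g_2=\sum_\theta\mathcal P_\theta F_\theta''+\sum_\theta(1-\mathcal P_\theta)F_\theta\,.
\]
The decoupling lemma gives
\[
\|g_1\|_{L^{7/2}(\R\times\T^3_N)}^{7/2}\le C\de^{-3/2}\,\de^{-2}H^{7/2}\,TN^3\le C_\mu TN^{-9/4}\,.
\]
In each of the two sums in $g_2$, the Fourier supports have bounded overlap. Also $|\hat F_\theta(\eta,\sigma)|\le2|\varphi_\theta(\eta)|/\big|\sigma-|\eta|\big|$. So Plancherel's theorem and \eqref{choice} give
\[
\|g_2\|_{L^2(\R\times\T^3_N)}^2\le C\mu T+C\de^{-2}\le C\mu T\,.
\]
By Chebyshev's inequality, outside a set of times of measure $C\mu^{1/2}T$,
\[
\|g_2(t)\|_{L^2}^2\le\mu^{1/2}\,,\qquad\|g_1(t)\|_{L^{7/2}}^{7/2}\le C_\mu N^{-9/4}\,.
\]
At such a time, the integral of $|g_1|^2$ over $\{|g_1|>MN^{-3/2}\}$ is at most $C_\mu M^{-3/2}$. Take $M=M_\mu$ large, and let $U'$ be the restriction of $g_1(t)$ to $\{|g_1|\le MN^{-3/2}\}$. Then \eqref{split} holds with a constant depending on $\mu$. As $\mu$ is arbitrarily small, the proposition follows.
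\end{proof}

\section{Fluid Part}\label{se4}

Put $d=3(1/p-1/q)$. The dilation $x\mapsto\la x$ carries $\T^3_{1/\eps}$ to $\T^3_N$ with $N=\la/\eps$, and
\begin{equation}\label{scale}
\|e^{it|D|}\varphi(D/\la)\|_{L^p(\T^3_{1/\eps})\to L^q(\T^3_{1/\eps})}
=\la^d\,\|e^{i\la t|D|}\varphi(D)\|_{L^p(\T^3_N)\to L^q(\T^3_N)}\,.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main} {\rm(ii)}]
By \eqref{mean}, the zero mode does not contribute to the fluid part. All other modes have $|\eta|\ge2\pi\eps$. In particular the fluid part vanishes for $2\pi\eps\ge\la_0$.

Suppose first that $1+t\ge\eps^{-2}$. Since ${\rm Re}\,\sigma_j'(r)\le-cr$, for $k\in\Z^3\setminus\{0\}$ we have
\[
\|G_F(t,2\pi\eps k)\|_\KK\lesssim e^{-\kappa_\eps t}e^{-c\eps^2t(|k|^2-1)}\,.
\]
The projection onto one Fourier mode has norm $\eps^d$ from $L^p$ to $L^q$. Summing over $k$, we obtain the required bound $C\eps^{d+|\alpha|}e^{-\kappa_\eps t}$.

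Now let $1+t<\eps^{-2}$, so that $t_\eps=1+t$ and $e^{-\kappa_\eps t}\approx1$. Let $\la_1$ be the largest dyadic number not exceeding $\la_0/t_\eps$. Then
\begin{equation}\label{sum}
\G^t_{\eps,F}=(G\Pi)(t,D)P_{\le\la_1}+\sum_{j=-1}^1\ \sum_{\la_1<\la\le\la_0}m_j(t,D)\,e^{ij\cs t|D|}P_\la\,.
\end{equation}
The first term vanishes on our data if $\la_1<\eps$. Otherwise, by \eqref{poly} and Lemma \ref{mult}, it contributes at most $Ct_\eps^{-(d+|\alpha|)/2}$. This is admissible because $A_\eps\ge1$.

In the sum only $\la\ge\eps$ occurs, and we may multiply $m_j$ by a cutoff to $\la/8\le|\eta|\le2\la$. Put $z=\la t_\eps^{1/2}$. By \eqref{symb}, Lemmas \ref{mult} and \ref{wup}, and \eqref{scale}, the term with index $\la$ contributes at most
\begin{equation}\label{term}
C\la^{d+|\alpha|}\min\{\la t_\eps,(\la/\eps)^{3/2}\}^ae^{-c\la^2t}
\lesssim t_\eps^{-\frac{d+|\alpha|}2}A_\eps(t)^a\,z^{d+|\alpha|}(z+z^{3/2})^ae^{-cz^2}\,.
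\end{equation}
The sum over dyadic $\la$ of the factors containing $z$ is bounded, unless $d=a=|\alpha|=0$. In that case $p=q=2$, and the estimate follows from $\|G_F\|_\KK\lesssim1$, Plancherel's theorem and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iii)}]
For $t\ge\eps^{-2}$, take $I=e^{2\pi i\eps x_1}\psi(\xi)$, where $\psi$ is an eigenfunction of $B(2\pi\eps,0,0)$ whose eigenvalue has real part $-\kappa_\eps$. It belongs to $L^\infty_l$, since $\Pi\in\KK$. If $2\pi\eps\le\la_0/2$, this gives the lower bound $\eps^de^{-\kappa_\eps t}=\Phi_\eps(t)$.

For the other times we reduce the problem to Proposition \ref{wlow}. Let $\varphi$ be as in that proposition. Suppose that $\eps\le\la\le\la_0/4$ and $\la^2t\le2M^2$, where $M$ is a constant. Given a scalar function $g$, define $I$ by
\[
\hat I(\eta)=\hat g(\eta)\,\varphi(\eta/\la)\,e_j(\eta)^{-1}m_j(-t,\eta)w^{1/2}\,.
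\]
Then $I$ satisfies \eqref{mean}, and $\|I\|_{X^p}\le C_M\|g\|_{L^p}$ by Lemmas \ref{mult} and \ref{long}. By construction,
\[
\int w^{1/2}\,\G^t_{\eps,F}I\,d\xi=e^{ij\cs t|D|}\varphi(D/\la)g\,.
\]
Together with \eqref{scale}, this proves
\begin{equation}\label{red}
\|\G^t_{\eps,F}\|_{p\to q}\ge c_M\la^d\,\|e^{ij\cs\la t|D|}\varphi(D)\|_{L^p(\T^3_N)\to L^q(\T^3_N)}\,,\qquad N=\la/\eps\,.
\end{equation}

Take $j=0$ and $\la=\min\{\la_0/4,N_0t_\eps^{-1/2}\}$. For small $\eps_0$ we have $N\ge N_0$, and so
\begin{equation}\label{diff}
\|\G^t_{\eps,F}\|_{p\to q}\gtrsim t_\eps^{-d/2}\,,\qquad t\le\eps^{-2}\,.
\end{equation}
This settles the case $a=0$. It also settles any bounded range of times, since $A_\eps(t)\le(1+t)^{1/2}$.

Let now $a>0$, $T\le\eps^{-2}$ and $t\in[T,2T]$. Take $j=1$ and $\la=MT^{-1/2}$, with $M\ge N_0$. By \eqref{diff}, we may assume that $T$ is so large that $\la\le\la_0/4$. We have
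\[
N=M(\eps^2T)^{-1/2}\ge M\,,\qquad\min\{1+\cs\la t,N^{3/2}\}\gtrsim A_\eps(t)\,.
\]
If $t=T\le\eps^{-6/5}$, then
\[
\cs\la t\,N^{-3/2}=\cs M^{-1/2}\eps^{3/2}T^{5/4}\le c_0
\]
for large $M$. So \eqref{lower} follows from \eqref{red} and the first part of Proposition \ref{wlow}. For general $T$, take $M\ge N_\mu$ and use the second part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} {\rm(iv)}]
Fix a large number $n$. By Bohr's theorem on almost periods, every sufficiently long interval contains a number $t'$ with
\[
\sum_{k\in\Z^3,\ |k|\le n^2}\big|e^{2\pi i\cs|k|t'}-1\big|\le1\,.
\]
Let $T=(n\eps)^{-2}$. As $\eps T\to\infty$ when $\eps\to0$, for small $\eps$ we can choose $t'=\eps t$ with $t\in[T,2T]$. At this time $A_\eps(t)\approx n^{3/2}$, and the first term of \eqref{sum} vanishes.

For $\la\le n^2\eps$, the kernel of $(e^{ij\cs t|D|}-1)P_\la$ has $L^1$ norm $O(1)$. Hence each of the $O(\log n)$ corresponding terms of \eqref{sum} has norm at most $C\la^de^{-c\la^2t}\lesssim t^{-d/2}$. The other terms have $z\ge n$, and by \eqref{term} their sum is $O(t^{-d/2})$. Thus
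\[
\|\G^t_{\eps,F}\|_{p\to q}\lesssim n^{-3a/2}(\log n)\,\Phi_\eps(t)\,,
\]
and we let $n\to\infty$.
\end{proof}

\section{Kinetic Part and Remainder Part}\label{se5}

We use the Picard iteration of \cite{LY1,Wu1}, without splitting $K$. Let
\[
\mathbb S^tg=e^{-\nu(\xi)t}g(x-t\xi,\xi)\,,\qquad h^{(0)}=\mathbb S^tI\,,\qquad
h^{(j)}=\int_0^t\mathbb S^{t-t'}Kh^{(j-1)}(t')\,dt'\,.
\]
By induction,
\begin{equation}\label{picard}
\|h^{(j)}(t)\|_{X^p}\le\frac{(Ct)^j}{j!}e^{-\nu_0t}\|I\|_{X^p}\,,
\end{equation}
and $f=\sum_jh^{(j)}$. For a large integer $n$, depending only on $s$ and $\beta$, we define
\[
\G^t_{\eps,K}I=\sum_{j<2n}h^{(j)}\,,\qquad\G^t_{\eps,R}=\G^t_\eps-\G^t_{\eps,F}-\G^t_{\eps,K}\,.
\]
The estimate of the kinetic part follows from \eqref{picard}.

For the remainder we work with symbols, and $*$ denotes convolution on $[0,t]$. Put
\[
S=e^{-(\nu+i\xi\cdot\eta)t}\,,\qquad M_n=(SK)^{*n}\,,\qquad M_n'=(KS)^{*n}\,.
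\]
Note that $M_n'$ is the transpose of $M_n$. The next statement is a form of the mixture lemma of Liu--Yu \cite{LY1}. We derive it from a resolvent estimate going back to Ukai, see \cite{UY}. In this way no derivative of the collision kernel is needed.

\begin{lemma}[Mixture lemma]\label{mix}
For every $k$, if $n$ is large enough, then
\[
\|M_n(t,\eta)\|_{L^2_\xi\to L^\infty_l}+\|M_n'(t,\eta)\|_{L^1_{-l}\to L^2_\xi}\lesssim e^{-\nu_0t/4}\br\eta^{-k}\,.
\]
\end{lemma}

\begin{proof}
The Laplace transform of $M_n$ is $(VK)^n$, where $V=(z+\nu+i\xi\cdot\eta)^{-1}$. On the line $z=-\nu_0/2+iy$ we have
\[
|V|\lesssim\br{y+\xi\cdot\eta}^{-1}\lesssim\br\xi\br\eta\br y^{-1}\,.
\]
So $\|VK\|\lesssim\br\eta\br y^{-1}$ on $L^2_\xi$, by \eqref{gain}. Next, $\int_{|\xi|\le r}|V|^2d\xi\lesssim r^2/|\eta|$. By Proposition \ref{grad}, the Hilbert--Schmidt norm of $\mathbf 1_{|\xi|\le r}VK$ is therefore $O(r|\eta|^{-1/2})$. The norm of $\mathbf 1_{|\xi|>r}VK$ is $O(\br r^{-1})$. Taking $r=|\eta|^{1/4}$ when $|\eta|\ge1$, we obtain $\|VK\|\lesssim\br\eta^{-1/4}$. For $n\ge2$, inversion of the Laplace transform now gives
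\[
\|M_n(t,\eta)\|_{L^2_\xi\to L^2_\xi}\lesssim e^{-\nu_0t/2}\br\eta^{2-(n-2)/4}\,.
\]
By \eqref{gain}, finitely many further factors $SK$ lead from $L^2_\xi$ to $L^\infty_l$. The bound for $M_n'$ follows by transposition.
\end{proof}

Let $Z$ be the symbol of $\sum_{j<n}h^{(j)}$. Duhamel's formula gives
\begin{equation}\label{duh}
G=Z+M_n*G=Z+G*M_n'\,.
\end{equation}
Hence the symbol of the remainder is
\begin{equation}\label{rem}
G_R=M_n*G*M_n'-G_F\,.
\end{equation}
Since $\Pi$ commutes with $G$, \eqref{duh} also gives
\[
M_n*G_F*M_n'=\chi_0(G-Z)\Pi*M_n'=G_F-\chi_0\Pi Z-\chi_0Z\Pi*M_n'\,,
\]
so that
\[
G_R=M_n*(G-G_F)*M_n'-\chi_0\Pi Z-\chi_0Z\Pi*M_n'\,.
\]
The operators $Z$ and $M_n'$ decay exponentially on $L^1_{-l}$ and on $L^\infty_l$. From \eqref{short} and Lemma \ref{mix} we conclude that, for large $n$,
\begin{equation}\label{r0}
\|G_R(t,\eta)\|_\KK\lesssim e^{-ct}\br\eta^{-5(s+4)}\,.
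\end{equation}

To obtain constants independent of the size of the torus, we also need decay in $x$. The semigroup $G$ is a contraction on $L^2_\xi$. By \eqref{gain} and \eqref{duh}, which holds for every $n$, it is uniformly bounded on each $L^2_k$. Moreover $\nabla_\eta G=-iG*\xi G$ and $\nabla_\eta S=-it\xi S$. Thus each derivative in $\eta$ costs one power of $t$ and one of $\br\xi$. For large $n$, the factors $K$ in \eqref{rem} absorb the weights. Together with \eqref{poly}, this gives
\begin{equation}\label{r5}
\|\pa_\eta^\alpha G_R(t,\eta)\|_\KK\lesssim(1+t)^5\,,\qquad|\alpha|\le5\,.
\end{equation}
Apply the interpolation inequality $\|g\|_{C^4}\lesssim\|g\|_{C^0}^{1/5}\|g\|_{C^5}^{4/5}$ on unit balls in $\eta$. From \eqref{r0} and \eqref{r5} we obtain
\[
\|\pa_\eta^\alpha G_R(t,\eta)\|_\KK\lesssim e^{-ct}\br\eta^{-s-4}\,,\qquad|\alpha|\le4\,.
\]
Consequently the kernel of $G_R$ on $\R^3$, and its $x$-derivatives of order at most $s$, are bounded by
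\[
Ce^{-ct}\br x^{-4}\br\xi^{-l}\br{\xi_*}^{-l}\,.
\]
Periodization and Young's inequality, as in Lemma \ref{mult}, give part (i) of Theorem \ref{main}. \qed

\section{Appendix: Proof of the Decoupling Lemma}

The proof combines three known devices. They are the broad--narrow splitting of Bourgain--Guth \cite{BG}, the high--low frequency analysis of $|f|^2$ as in \cite{GMW,GMO}, and the passage to a short piece of the cone, which is due to Guth--Wang--Zhang \cite{GWZ}. We show that, at the exponent $7/2$, they lead to a recursion whose coefficient is less than one. The only deep input is Tao's bilinear restriction theorem.

\begin{proposition}[\cite{Tao}]\label{tao}
Let $Eg(y)=\int_{\R^2}e^{iy\cdot(v,|v|^2)}g(v)\,dv$, $y\in\R^3$. If $g_1,g_2$ are supported in two fixed disjoint closed squares and $q>5/3$, then
\[
\|Eg_1\,Eg_2\|_{L^q(\R^3)}\le C\|g_1\|_{L^2}\|g_2\|_{L^2}\,.
\]
\end{proposition}

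Suppose that two functions $g_1,g_2$ on $\R^3$ have Fourier supports lying over these squares and within $O(1/R)$ of the paraboloid. Slicing the supports into vertical translates of the paraboloid and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{thick}
\|g_1g_2\|_{L^q(\R^3)}\le CR^{-1}\|g_1\|_{L^2(\R^3)}\|g_2\|_{L^2(\R^3)}\,.
\end{equation}

\begin{proof}[Proof of Lemma \ref{dec}]
In this proof $p=7/2$ and $q=7/4$. We shall choose a small dyadic constant $h$, and then a large dyadic constant $R$. Neither depends on $\de$.

By a smooth partition of unity in $\zeta_0=m$ with $O(R)$ terms, followed by dilations, it suffices to prove the lemma when the condition on $m$ in $\Gamma_\theta$ is replaced by
\[
1\le m\le1+1/R\,.
\]
We make this replacement. From now on, all constants denoted by $C$ or $C_h$, or implied by $\lesssim$, are independent of $R$.

Put $f=\sum f_\theta$ and $\Sigma=\de^{-3/2}\sum\|f_\theta\|_p^p$. Let $\mathcal D(\de)$ be the best constant in $\|f\|_p^p\le\mathcal D(\de)\Sigma$. H\"older's inequality gives $\mathcal D(\de)\le\de^{-p}$. Fix $\de_*>0$, and let $\mathcal D$ be the maximum of $\mathcal D(\de)$ over dyadic $\de\in[\de_*,1]$. This is finite, and we bound it independently of $\de_*$.

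Let $\de_*\le\de\le1/R$. For a dyadic square $\tau$ of side $r\ge\de$, write $f_\tau=\sum_{\theta\subset\tau}f_\theta$. The rescaling \eqref{lor} does not change $m$. It therefore maps the sets $\Gamma_\theta$, $\theta\subset\tau$, exactly onto the corresponding sets at scale $\de/r$. It follows that
\begin{equation}\label{ind}
\sum_{\tau\text{ of side }r}\|f_\tau\|_p^p\le r^{3/2}\,\mathcal D\,\Sigma\,.
\end{equation}

\smallskip\noindent\emph{Step 1. Low frequencies of $|f|^2$.} Let $P_{\le r}$ and $P_r$ now denote the Littlewood--Paley operators on $\R^4$. We claim that
\begin{equation}\label{hl}
\big\|P_{\le\de}|f|^2\big\|_q^q\lesssim\Sigma\,,\qquad
\big\|P_r|f|^2\big\|_q^q\lesssim r^{3/4}\,\mathcal D\,\Sigma\quad(\de<r\le1)\,.
\end{equation}
If two frequencies of $f$ differ by at most $r$, then their parameters $v=\zeta'/\zeta_0$ differ by $O(r)$. Hence, on the ball $|\zeta|\le r$, the function $|f|^2$ has the same Fourier transform as
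\[
\sum_\tau F_\tau\,,\qquad F_\tau=f_\tau\sum_{{\rm dist}(\tau,\tau')\le Cr}\overline{f_{\tau'}}\,,
\]
where $\tau,\tau'$ have side $r$. Clearly $\sum\|F_\tau\|_q^q\lesssim\sum\|f_\tau\|_p^p$. For $r=\de$ there are $\de^{-2}$ terms, and H\"older's inequality gives the first bound in \eqref{hl}.

For the second bound, note that $\ell_{v_\tau}\big(m(1,v,|v|^2+e)\big)=m(|v-v_\tau|^2+e)$. So $F_\tau$ has Fourier support in the slab $|\ell_{v_\tau}(\zeta)|\le Cr^2$. We check that a point $\zeta$ with $|\zeta|\approx r$ belongs to only $O(1/r)$ of the $r^{-2}$ slabs. In terms of the stereographic image $\om=(2v,1-|v|^2)/(1+|v|^2)\in\mathbb S^2$, we have
\[
\frac{\ell_v(\zeta/|\zeta|)}{1+|v|^2}=\alpha_0+\alpha_1\cdot\om\,,\qquad|\alpha_0|+|\alpha_1|\approx1\,.
\]
The spherical zone $|\alpha_0+\alpha_1\cdot\om|\lesssim r$ has area $O(r)$. It contains the images of all the squares in question, so their number is $O(1/r)$.

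Now consider the operator
\[
(g_\tau)_\tau\longmapsto P_r\sum_\tau\chi\Big(\frac{\ell_{v_\tau}(D)}{2Cr^2}\Big)g_\tau\,.
\]
It has norm $O(1)$ from $\ell^1L^1$ to $L^1$. By Plancherel's theorem and the count of slabs, it has norm $O(r^{-1/2})$ from $\ell^2L^2$ to $L^2$. It maps $(F_\tau)$ to $P_r|f|^2$. Interpolation and \eqref{ind} give
\[
\big\|P_r|f|^2\big\|_q^q\lesssim r^{1-q}\sum_\tau\|f_\tau\|_p^p\le r^{3/4}\,\mathcal D\,\Sigma\,,
\]
which proves \eqref{hl}. The same bounds hold for any partial sum of the $f_\theta$.

\smallskip\noindent\emph{Step 2. Separated pairs.} Let $\tau_1,\tau_2$ be squares of side $h$ such that the closed squares $5\tau_1$ and $5\tau_2$ are disjoint. We call such a pair separated. Let $R\ge C/h$, and fix the variable dual to $\zeta_0$. The resulting slice $g_i$ of $f_{\tau_i}$ is a function on $\R^3$. Since $|m-1|\le1/R$, its Fourier support lies within $O(1/R)$ of the part of the paraboloid over $3\tau_i$.

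Take a real, even, nonzero Schwartz function $\psi$ on $\R^3$ with Fourier support in the unit ball, and put $\Psi=R^{-3}\psi(\cdot/R)^2$. Apply \eqref{thick} to the functions $g_i\,\psi((\cdot-y)/R)$, raise the result to the power $q$, and integrate in $y$. This gives
\[
R^3\int_{\R^3}|g_1g_2|^q\le C_hR^{-q}R^{3q}\sum_{i=1,2}\int_{\R^3}\big(|g_i|^2*\Psi\big)^q\,.
\]
Integrating in the remaining variable, we obtain
\begin{equation}\label{br}
\int_{\R^4}|f_{\tau_1}f_{\tau_2}|^q\le C_hR^{1/2}\sum_{i=1,2}\big\||f_{\tau_i}|^2*\Psi\big\|_q^q\,,
\end{equation}
where the convolution acts in three variables.

The frequencies of $|f_{\tau_i}|^2$ satisfy $|\zeta_0|\le1/R$. Hence $|f_{\tau_i}|^2*\Psi$ has Fourier support in $|\zeta|\le3/R$, and
\[
|f_{\tau_i}|^2*\Psi=\Psi*\Big(P_{\le\de}+\sum_{\de<r\le8/R}P_r\Big)|f_{\tau_i}|^2\,.
\]
We use \eqref{hl} and sum the geometric series. Then \eqref{br} becomes
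\begin{equation}\label{broad}
\int_{\R^4}|f_{\tau_1}f_{\tau_2}|^q\le C_h\big(R^{1/2}+R^{-1/4}\mathcal D\big)\Sigma\,.
\end{equation}

\smallskip\noindent\emph{Step 3. The recursion.} At each point, choose a square $\tau^*$ of side $h$ for which $|f_{\tau^*}|$ is largest. Only $O(1)$ squares are not separated from $\tau^*$, and every square satisfies $|f_\tau|\le|f_\tau f_{\tau^*}|^{1/2}$. Therefore
\[
|f|\le C\max_\tau|f_\tau|+\sum_{\tau_1,\tau_2\text{ separated}}|f_{\tau_1}f_{\tau_2}|^{1/2}\,,
\]
with $C$ independent of $h$. By \eqref{ind} and \eqref{broad},
\[
\mathcal D(\de)\le\big(Ch^{3/2}+C_hR^{-1/4}\big)\mathcal D+C_hR^{1/2}\,.
\]
Choose first $h$ and then $R$ so that the coefficient of $\mathcal D$ is at most $1/2$. For $\de>1/R$ we have $\mathcal D(\de)\le R^p$. Taking the maximum over $\de$, we conclude that
\[
\mathcal D\le\max\{R^p,\,2C_hR^{1/2}\}\,,
\]
and this bound does not depend on $\de_*$.
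\end{proof}

\end{document}
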